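\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
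\newcommand{\cR}{\mathcal{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\lA}{\lessapprox}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\title{Stochastic conservation laws as limits of\\ moderately interacting particles with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic scalar conservation laws with Brownian flux are derived from systems of $N$ particles whose response to a common noise depends on the particle density at scale $\eps=N^{-\beta/d}$. For every $\beta\in(0,1)$, every dimension and every finite time horizon, the particle density converges uniformly to the solution of the viscous stochastic conservation law. The rate is $\eps^2+(N\eps^d)^{-1/2}$, up to an arbitrarily small power of $N$, and is optimal. The noise may be spatially inhomogeneous and need not be small. If the viscosity vanishes slowly with $N$, the particle density converges to the pathwise entropy solution of Lions, Perthame and Souganidis. The main tool is a quantitative Boltzmann--Gibbs principle for the non-gradient It\^o--Stratonovich correction. Its proof uses reflection symmetry at every scale and requires no knowledge of invariant measures.
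\end{abstract}

\tableofcontents

\section{Introduction}

Lions, Perthame and Souganidis \cite{LPS13} introduced the stochastic scalar conservation laws
\begin{equation}\label{eq:L}
\dd u=\nu\Delta u\,\dd t-\sum_\iota\Div\big(u\,g_\iota(u,x)\big)\circ\dd W^\iota_t
\end{equation}
in the case $\nu=0$. One of their motivations was a formal limit of many particles, all driven by the same noise, with an intensity that depends on the local density. A precise version of this model on the torus $\T^d$ is
\begin{equation}\label{eq:P}
\dd X^i_t=\sum_\iota g_\iota\big(\rho^N_t(X^i_t),X^i_t\big)\circ\dd W^\iota_t+\sqrt{2\nu}\,\dd B^i_t,
\qquad
\rho^N_t:=\eta_\eps*\mu^N_t,\qquad \mu^N_t:=\frac1N\sum_{i=1}^N\delta_{X^i_t},
\end{equation}
where $\eta_\eps$ is a kernel of range $\eps$ and the $B^i$ are independent Brownian motions.

The passage from \eqref{eq:P} to \eqref{eq:L} has so far been studied in two separate steps. For fixed $\eps$, the limit $N\to\infty$ gives a nonlocal SPDE \cite{KX,CG}. Geiss and Gess \cite{GG} recently proved that, for fixed $\nu>0$, this nonlocal SPDE converges to \eqref{eq:L} as $\eps\to0$, up to a possible blow-up time of the limit. They also showed that convergence to the entropy solution can fail for $\nu=0$. These results do not say how many particles are needed per interaction volume, they are local in time, and they do not reach the inviscid equation. The present work addresses all three points.

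\begin{theorem*}[Theorems \ref{thm:main} and \ref{thm:inviscid} below]
Let the $g_\iota$ be smooth and divergence free in $x$, let $\eta$ be even, and let $\eps=N^{-\beta/d}$ with $0<\beta<1$. Let $\nu=\nu_N\in(0,1]$ satisfy $\nu_N^{d+1}\log\log N\to\infty$. Start the particles independently from a smooth density, and let $u^N$ solve \eqref{eq:L} with this initial datum and viscosity $\nu_N$. Then, for all $T,\theta>0$, with probability tending to one,
\[
\sup_{t\le T}\|\rho^N_t-u^N_t\|_{L^\infty(\T^d)}\le N^\theta\big(\eps^2+(N\eps^d)^{-1/2}\big).
\]
If in addition $\nu_N\to0$, then $\rho^N$ converges in probability, in $L^p((0,T)\times\T^d)$ for all $p<\infty$, to the pathwise entropy solution of \eqref{eq:L} with $\nu=0$.
\end{theorem*}

Each particle interacts with about $N\eps^d=N^{1-\beta}$ others, so the theorem covers every algebraic scale of the moderate regime. Neither the range of $\beta$ nor the rate can be improved in the uniform estimate, see Remark \ref{rmk:sharp}. Every bounded initial density is covered in the inviscid statement, after a slight mollification.

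The main difficulty comes from the It\^o--Stratonovich correction. The particle density fluctuates with amplitude $\delta=(N\eps^d)^{-1/2}$ on the length scale $\eps$. The correction contains a current $J$ which is nonlinear in these fluctuations and has size $\delta^2/\eps$. It is small only if $\beta<d/(d+1)$. For the local equation the corresponding current is a gradient to leading order, and the large factor can be removed by an integration by parts. For the particle system it is not a gradient. Moreover, the invariant measures of \eqref{eq:P} are not known for general $g_\iota$.

We show that $J$ nevertheless averages out. At each length scale we write it as a time derivative, plus a martingale differential, plus a small remainder (Proposition \ref{prop:BG}). The corrector is a polynomial in the empirical measure, whose degree is unbounded as $\beta\to1$. At each order of its construction, the small scales could produce a drift of size $\delta^k/\eps$ on the large scales. All such drifts cancel, because the operators producing them are odd under the reflection $x\mapsto-x$.

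The argument needs the limit $u^N$ to be smooth, with norms growing more slowly than any power of $N$. Whether viscosity prevents shocks in \eqref{eq:L} is left open in \cite{GG}. We therefore include a proof that it does, with explicit dependence on $\nu$. This is the only place where the double logarithm enters.

\textbf{Overview of the paper:}
Section \ref{sec:2} contains the assumptions and the main theorem. Section \ref{sec:3} proves the regularity estimates for \eqref{eq:L}. Section \ref{sec:4} introduces the error process and its stopping time. Section \ref{sec:5}, the core of the paper, proves the Boltzmann--Gibbs principle. Section \ref{sec:6} deduces the main theorem, and Section \ref{sec:7} treats the inviscid limit.

\subsection{Literature}

\textbf{Particle systems with common noise:}
Mean field limits with a fixed interaction range are treated in \cite{KX,CG}. The joint mean field and local limit is described informally in \cite{LPS13} and \cite[Appendix A.1]{GGLS}. The closest rigorous work is \cite{GG}, whose structural assumptions we keep. Unlike \cite{GG}, we take finitely many noises with smooth coefficients. In dimension one, Kolli and Sarantsev \cite{KS} and Shkolnikov and Yeung \cite{SY} obtained viscous stochastic conservation laws for the distribution function of rank-based particles. These models rely on the order of the real line.

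\textbf{Moderate interaction:}
Oelschl\"ager \cite{Oel} treated density-dependent drifts for $\beta<d/(d+2)$. Jourdain and M\'el\'eard \cite{JM} allowed the individual noise to depend on the density, with a logarithmic interaction length. Kim and Park \cite{KP} recently reached the full moderate regime for the porous medium equation, using a gradient flow structure. Moderate interaction with environmental noise is studied in \cite{GL,KOS}. There the coefficient of the common noise does not depend on the density, so the current $J$ is absent.

\textbf{Methods:}
Test functions transported along characteristics, and the doubling argument of Section \ref{sec:7}, come from \cite{LPS13,LPS14,GS}. In Section \ref{sec:3} we combine these test functions with De Giorgi's method, using levels shifted by a barrier as in \cite{CCV}. For linear transport noise, stochastic flows were used to prove H\"older continuity in \cite{ASV}. The Boltzmann--Gibbs principle goes back to Brox and Rost \cite{BR}, and the decomposition of a current by means of the generator to Varadhan \cite{Var}. Correctors supported on high frequencies appear in \cite{GP}. Our induction over scales is modelled on Polchinski's flow equation \cite{Pol}, which Duch \cite{Duch} adapted to singular SPDEs.

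\section{Viscous setting: Main result on convergence}\label{sec:2}

We work on a filtered probability space satisfying the usual conditions, and fix $d\ge1$, $T>0$ and $\T^d=\R^d/\mathbb Z^d$. Functions and measures on $\T^d$ are identified with their periodic extensions.

\begin{assumption}\label{ass}
\begin{enumerate}
\item (Kernel) The function $\eta\in C_c^\infty(\R^d,[0,\infty))$ is even, $\int\eta=1$, and $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$.
\item (Noise) The index $\iota$ runs over a finite set. The real Brownian motions $W^\iota$ and the $\R^d$-valued Brownian motions $B^i$ are independent.
\item (Coefficients) We have $g_\iota\in C^\infty(\R\times\T^d,\R^d)$ and $\Div_xg_\iota(v,x)=0$. We set $c_\iota(v,x):=\partial_v(v\,g_\iota(v,x))$.
\item (Interaction length) $\eps=N^{-\beta/d}$ for a fixed $\beta\in(0,1)$.
\item (Viscosity) $\nu=\nu_N\in(0,1]$ and $\nu_N^{d+1}\log\log N\to\infty$.
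\item (Initial data) The $u_0^N$ are smooth deterministic probability densities with $u_0^N\le M$ for a fixed $M$, and $\|u^N_0\|_{C^k}\le N^{o(1)}$ for each $k$. The initial positions are independent with density $u_0^N$, and independent of the Brownian motions.
\end{enumerate}
\end{assumption}

A fixed viscosity and a fixed smooth initial density are allowed. The restriction $\nu\le1$ is a choice of time unit. System \eqref{eq:P} is an SDE with smooth coefficients on a compact manifold, so it has a unique global solution. Equation \eqref{eq:L} is understood in the It\^o form
\begin{equation}\label{eq:LIto}
\dd u=\nu\Delta u\,\dd t+\frac12\sum_\iota\Div\big(c_\iota\,(c_\iota\cdot\nabla u)\big)\dd t-\sum_\iota c_\iota\cdot\nabla u\,\dd W^\iota,\qquad c_\iota=c_\iota(u,x).
\end{equation}
Let $u^N$ be its solution with viscosity $\nu_N$ and initial datum $u_0^N$. By Proposition \ref{prop:reg}, it is global in time and smooth in space.

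\begin{theorem}[Main theorem]\label{thm:main}
Under Assumption \ref{ass}, for every $\theta>0$,
\[
\lim_{N\to\infty}\PP\Big[\sup_{t\le T}\|\rho_t^N-u_t^N\|_{L^\infty(\T^d)}>N^\theta\big(\eps^2+(N\eps^d)^{-1/2}\big)\Big]=0 .
\]
\end{theorem}

\begin{remark}[Sharpness]\label{rmk:sharp}
Let $u_0$ be fixed, smooth and not constant. Then $\rho_0^N$ is a kernel density estimator. At a suitable point its bias has exact order $\eps^2$ and its standard deviation has exact order $(N\eps^d)^{-1/2}$. By the central limit theorem, the statement is false for every $\theta<0$. If $\beta\ge1$, then $\rho^N_0(x)=0$ with probability bounded away from zero, so uniform convergence fails at time zero. We do not claim that the condition on $\nu_N$ is optimal.
\end{remark}

\section{Regularity theory for the local SPDE}\label{sec:3}

In this section constants may depend on $d$, $g$, $M$, $T$ and the order of differentiation, but not on $\nu$ or $u_0$.

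\begin{proposition}\label{prop:reg}
For every $\nu\in(0,1]$ and every smooth $u_0$ with $0\le u_0\le M$, equation \eqref{eq:LIto} has a unique global solution with paths in $C([0,\infty);C^\infty(\T^d))$. Under Assumption \ref{ass}, for all $k\in\mathbb N$ and $\kappa>0$,
\[
\PP\Big[\sup_{t\le T}\|u^N_t\|_{C^k}+\sup_{s<t\le T}\frac{\|u^N_t-u^N_s\|_\infty}{|t-s|^{1/4}}>N^\kappa\Big]\to0 .
\]
\end{proposition}

\subsection{Local solutions and transported test functions}

Let $k_0=\lceil d/2+3/2\rceil$. By \cite[Lemmas 3.4 and 4.4]{GG} and a rescaling of time, \eqref{eq:LIto} has a unique maximal solution $(u,\tau_*)$ with continuous paths in $H^{k_0}$. Its lifetime $\tau_*$ is the limit, as $R\to\infty$, of the first times at which $\|u\|_{H^{k_0}}\ge R$. Before such a time, $u$ agrees with the solution of a tamed equation. In that equation the noise is multiplied by a cut-off function of $\|u\|_{H^{k_0}}$, and the correction term by its square. The tamed solution is the weak limit of its Galerkin approximations.

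Let $s\ge1$ be an integer. In It\^o's formula for $\|\nabla^su\|_{L^2}^2$, the top order parts of the correction term and of the quadratic variation cancel. Young's inequality gives
\begin{equation}\label{eq:Hs}
\dd\|\nabla^su\|^2_{L^2}\le\big(-\nu\|\nabla^{s+1}u\|_{L^2}^2+C\nu^{-1}\|P_s(u)\|_{L^2}^2\big)\dd t+\dd(\text{local martingale}).
\end{equation}
Here $P_s(u)$ is a finite sum of smooth functions of $(u,x)$ times products of derivatives of $u$. Each product has either at most one factor, of order at most $s$, or at least two factors, of total order at most $s+1$.

By the Gagliardo--Nirenberg inequality, $\|P_s(u)\|_{L^2}\le C(\|u\|_{W^{1,\infty}})(1+\|u\|_{H^s})$. Inequality \eqref{eq:Hs} also holds for the Fourier--Galerkin approximations of the tamed equation, with the cut-off in front of $P_s$, since the projection only decreases the quadratic variation. These approximations are therefore bounded in $L^2(\Omega\times(0,T);H^{s})$ for every $s$. Using the equation, we conclude that $u$ has continuous paths in every $H^s$ before $\tau_*$.

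For $v\in\R$, let $\Phi_{s,t}(\cdot,v)$ be the flow of $\dd X=\sum_\iota c_\iota(v,X)\circ\dd W^\iota$, and let $Y_{s,t}(\cdot,v)$ be its inverse. These maps preserve volume. They are smooth in $(x,v)$, with derivatives continuous in $(s,t)$, see \cite[Chapter 4]{Kunita}. They depend on neither $\nu$ nor $u_0$. We write
\[
\psi_{s,t}(x,v):=\psi(Y_{s,t}(x,v),v).
\]

\begin{lemma}\label{lem:kin}
Almost surely, for all $s\le t<\tau_*$ and all $\psi\in C_c(\T^d\times\R)$,
\begin{equation}\label{eq:kin}
\frac{\dd}{\dd t}\int_{\T^d}\int_{v<u_t(x)}\psi_{s,t}(x,v)\,\dd v\,\dd x=\nu\int_{\T^d}\psi_{s,t}(x,u_t)\,\Delta u_t\,\dd x .
\end{equation}
In particular, $0\le u\le M$ and $2\nu\int_0^{\tau_*}\|\nabla u\|_{L^2}^2\,\dd t\le M^2$.
\end{lemma}

\begin{proof}
Let $\psi$ be smooth. Then $\dd\psi_{s,t}=-\sum_\iota c_\iota(v,x)\cdot\nabla_x\psi_{s,t}\circ\dd W^\iota$. By the It\^o--Wentzell formula and $\Div_xc_\iota=0$,
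\[
\dd\int_{v<u}\psi_{s,t}\,\dd v=\nu\,\psi_{s,t}(x,u)\Delta u\,\dd t-\sum_\iota\Div_x\Big(\int_{v<u(x)}c_\iota\,\psi_{s,t}\,\dd v\Big)\circ\dd W^\iota .
\]
Integrate in $x$, and extend from countably many $(s,\psi)$ by continuity. The last two claims follow from the choice $\psi=\varphi'(v)$ with $\varphi$ convex.
\end{proof}

\subsection{Decay of oscillation}

To treat the initial time like any other, we set $W_t=0$ and $u_t=u_0$ for $t<0$. Then \eqref{eq:kin} holds for all $s\le t<\tau_*$, with $\Delta u_t$ replaced by $\Delta u_t-\one_{t<0}\Delta u_0$. Norms of flows are taken on $\T^d\times[0,M]$ and include derivatives in $v$.

\begin{lemma}\label{lem:osc}
For every $K\ge1$ there are $R,C\ge1$ such that the following holds with $j=\lceil C\nu^{-d-1}\rceil$. Let $r\le 1/(20R)$, $t<\tau_*$ and $r^2\le t-s\le2r^2$, and assume that $\|Y_{s,t'}-\id\|_{C^1}\le Kr$ for all $t'\in[s,t]$. Then, for every $x$,
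\[
\osc_{[t-r^2/2,t]\times B_{Rr}(x)}u\le\max\Big\{(1-2^{-j-1})\osc_{[s,t]\times B_{7Rr}(x)}u,\ \ 2^jR^2r^2\|\Delta u_0\|_\infty\Big\}.
\]
\end{lemma}

\begin{proof}
Rescale parabolically by $r$ around $(s,x)$. This does not change $\nu$. The time interval becomes $[0,t_*]$ with $t_*\in[1,2]$, and the rescaled inverse flow satisfies
\[
|Y-x|\le K,\qquad|\partial_vY|\le K,\qquad|\nabla_xY|\le2 .
\]
We take $R\ge10K(1+M)$. Let $u_+$ and $\omega$ be the maximum and the oscillation of $u$ on $[0,t_*]\times B_{7R}$. We may assume $r^2\|\Delta u_0\|_\infty<2^{-j}\omega R^{-2}$. Replacing $u$ by $M-u$ and $v$ by $M-v$ if necessary, we may also assume that $u\le u_+-\omega/2$ on half of $B_R$ at time $0$.

\emph{Energy inequality.} Let $\zeta$ be smooth and supported in $B_{6R}$, with $0\le\zeta\le1$ and $|\nabla\zeta|\le4/R$. For $\sigma\in[2^{-j}\omega,\omega]$ and $l\ge0$, set
\[
\ell(t,x,v):=v-u_++\sigma\zeta(Y_t(x,v)),\qquad U:=\ell(t,x,u),\qquad E_l(t):=\int_{B_{7R}}\int_{v<u}(\ell-l)_+\,\dd v\,\dd x .
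\]
For $v\in[0,M]$ we have $\partial_v\ell\in[\frac12,\frac32]$ and $|\nabla_x\ell|\le8\sigma/R$. Hence $E_l$ is comparable to $\int_{B_{7R}}(U-l)_+^2$, and
\[
\nabla u\cdot\nabla U\ge c\big(|\nabla u|^2+|\nabla U|^2\big)-C\sigma^2R^{-2}.
\]
The integrand of $E_l$ vanishes near $\partial B_{7R}$. So \eqref{eq:kin} applies, after multiplication of the test function by a cut-off which has no effect. An integration by parts gives, with absolute constants and all sets taken inside $B_{7R}$,
\begin{equation}\label{eq:energy}
E_l'+c\nu\int_{\{U>l\}}\big(|\nabla u|^2+|\nabla U|^2\big)\le C\sigma^2R^{-2}\,|\{U>l\}| .
\end{equation}
We use two functions $\zeta$. The function $\zeta_1$ equals $1$ on $B_{2R}$ and is supported in $B_{3R}$. The function $\zeta_2$ equals $1$ on $B_{5R}$.

\emph{Step 1: a set of low values persists.} Take $\zeta=\zeta_1$, $\sigma=\omega$ and $l=0$. The integral $\iint_{v<u_+}\ell_+$ is constant in time, because the flows preserve volume. By \eqref{eq:energy}, the deficit $\iint_{u<v<u_+}\ell_+$ therefore decreases by at most $C\omega^2R^{d-2}$. At time $0$ it is at least $\omega^2|B_R|/8$. Fix $R$ so large that it stays above $\omega^2|B_R|/16$; from now on constants may depend on $R$. The deficit is at most $\omega\int_{B_{4R}}(u_+-u)$. Thus, with $k_i:=u_+-2^{-i}\omega$ and some $j_0=j_0(d)$,
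\begin{equation}\label{eq:low}
|\{u_t\le k_{j_0}\}\cap B_{4R}|\ge|B_R|/32\qquad\text{for all }t\in[0,t_*].
\end{equation}

\emph{Step 2: the set of high values is small.} Let $a_i$ be the measure of $\{u>k_i\}$ in $[0,t_*]\times B_{4R}$, for $j_0\le i\le j$. Inequality \eqref{eq:energy} with $\zeta=\zeta_2$, $\sigma=2^{-i}\omega$ and $l=0$ bounds the integral of $|\nabla u|^2$ over this set by $C\nu^{-1}4^{-i}\omega^2$. By \eqref{eq:low} and De Giorgi's isoperimetric inequality \cite[Chapter I, Lemma 2.2]{DiB},
\[
2^{-i}\omega\,a_{i+1}\le C\int_0^{t_*}\!\!\int_{B_{4R}\cap\{k_i<u<k_{i+1}\}}|\nabla u|\le C\nu^{-1/2}2^{-i}\omega\,(a_i-a_{i+1})^{1/2}.
\]
Squaring and summing gives $a_j^2\le C/(\nu(j-j_0))$.

\emph{Step 3: the highest values disappear.} Take $\zeta=\zeta_1$ and $\sigma=2^{-j}\omega$. Let $l_i=(1-2^{-i})\sigma/2$ and $t_i=t_*-(1+2^{-i})/2$, and set $y_i=\sigma^{-2}\int_{t_i}^{t_*}\int_{B_{7R}}(U-l_i)_+^2$. Then $y_0\le a_j$. Let $f=\sigma^{-1}(U-\frac12(l_i+l_{i+1}))_+$. Inequality \eqref{eq:energy}, a cut-off in time and Chebyshev's inequality give
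\[
\sup_{[t_{i+1},t_*]}\int f^2+\nu\int_{t_{i+1}}^{t_*}\!\int|\nabla f|^2\le C4^iy_i .
\]
Since $\int f^{2+4/d}\le C(\int f^2)^{2/d}\int|\nabla f|^2$, we obtain $y_{i+1}\le C^{i+1}\nu^{-1}y_i^{1+2/d}$. Hence $y_i\to0$ if $a_j\le c\nu^{d/2}$, which Step 2 ensures for $j=\lceil C\nu^{-d-1}\rceil$. Thus $U\le\sigma/2$ for $t\ge t_*-\frac12$. On $B_R$ this means $u\le u_+-2^{-j-1}\omega$.
\end{proof}

The hypothesis on the flow fails at some scales. We next show that it holds at a positive fraction of scales, simultaneously for all times.

\begin{lemma}\label{lem:holder}
There is a random $r_0>0$, not depending on $\nu$ or $u_0$, such that with $\alpha=\exp(-C\nu^{-d-1})$, almost surely,
\[
\osc_{B_r(x)}u_t\le C\big(r^\alpha+\alpha^{-1}\|\Delta u_0\|_\infty\,r\big)\qquad\text{for all }r\le r_0,\ x\in\T^d,\ t<\tau_*\wedge T .
\]
\end{lemma}

\begin{proof}
For $k\ge1$ let $r_k=8^{-k}$ and $s_k=s_k(t)=(\lfloor t/r_k^2\rfloor-1)r_k^2$. Then $s_k$ increases to $t$, and $r_k^2\le t-s_k<2r_k^2$. Set
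\[
Z_k(t):=r_k^{-1}\min\Big\{1,\ \sup_{s_k\le t'\le s_{k+1}}\|\Phi_{s_k,t'}-\id\|_{C^1}\Big\}.
\]
For fixed $t$ these variables are independent. Until its norm reaches $1$, the process $\Phi_{s_k,\cdot}-\id$ is an It\^o process with bounded coefficients in the Hilbert space $H^{d+2}(\T^d\times(0,M))\subset C^1$. The exponential martingale inequality gives $\PP[Z_k>z]\le Ce^{-cz^2}$, so $\E e^{Z_k}\le C$.

As $t$ ranges over $[0,T]$, the vector $(s_1,\dots,s_{n+1})$ takes at most $C64^n$ values. By Markov's inequality and the Borel--Cantelli lemma, there are a constant $C_0\ge1$ and a random $n_0$ such that
\[
\sum_{k\le n}Z_k(t)\le C_0n\qquad\text{for all }n\ge n_0,\ t\in[0,T].
\]
In particular $Z_k\le C_0k$ for $k\ge n_0$. It follows that $\bar Z_k:=\sum_{l\ge k}8^{k-l}Z_l$ satisfies $\sum_{k\le n}\bar Z_k\le2C_0n$ for $n\ge n_0$. Hence at least $n/4$ indices $k\in(n/2,n]$ satisfy $\bar Z_k\le8C_0$.

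Let $k$ be such an index, with $n$ large, so that the minimum in $Z_l$ is inactive for all $l\ge k$. The flow property gives, for $t'\in[s_k,t]$,
\[
\|\Phi_{s_k,t'}-\id\|_{C^1}\le\exp(Cr_k\bar Z_k)-1\le Cr_k .
\]
The inverse then satisfies $\|Y_{s_k,t'}-\id\|_{C^1}\le Kr_k$ with a deterministic $K$. Apply Lemma \ref{lem:osc} at these indices to the nested cylinders $[s_k,t]\times B_{7Rr_k}(x)$. The oscillation on the cylinder with index $n+1$ is at most
\[
M(1-2^{-j-1})^{n/4}+2^jR^28^{-n}\|\Delta u_0\|_\infty ,
\]
which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Divide $\T^d$ into cubes $Q$ of side $r$, and suppose that $u$ oscillates by at most $\omega\le1$ on each of them. Consider a product of $q\ge2$ derivatives of $u$, of total order $n$. By the H\"older and Gagliardo--Nirenberg inequalities on $Q$, its $L^2(Q)$ norm is at most
\[
C\omega^{q-1}\big(\|\nabla^nu\|_{L^2(Q)}+r^{-n}|Q|^{1/2}\big).
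\]
Summing over the cubes and using $\|u\|_{H^s}\le\omega\|\nabla^{s+1}u\|_{L^2}+C\omega^{-s}$, we get
\[
\|P_s(u)\|_{L^2}\le C\omega\|\nabla^{s+1}u\|_{L^2}+C(\omega r)^{-s-1}.
\]
Choose $\omega=c_s\nu$ with $c_s$ small. Then the drift in \eqref{eq:Hs} is at most $C\nu^{-1}(\nu r)^{-2s-2}$, until the oscillation on some cube exceeds $\omega$. Let $r$ be so small that the bound of Lemma \ref{lem:holder} at radius $\sqrt d\,r$ is less than $\omega$. Optional stopping gives, for every $L>0$,
\begin{equation}\label{eq:tail}
\PP\Big[\sup_{t<\tau_*\wedge T}\|\nabla^su_t\|_{L^2}^2>L\Big]\le\PP[r_0<\sqrt d\,r]+L^{-1}\big(\|u_0\|_{H^s}^2+C\nu^{-1}(\nu r)^{-2s-2}\big).
\end{equation}
Letting $L\to\infty$ and then $r\to0$ shows that $\tau_*=\infty$.

Under Assumption \ref{ass} we have $\alpha^{-1}=(\log N)^{o(1)}$. For large $N$ we may therefore take
\[
r^{-1}=\big\lceil(1+\|\Delta u_0^N\|_\infty)\exp(\sqrt{\log N})\big\rceil=N^{o(1)}
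\]
in \eqref{eq:tail}. This proves the bound on the $C^k$ norms. For the bound in time, fix $s>d/2+2$ and stop when $\|u\|_{H^s}$ reaches $N^{\kappa'}$. The coefficients of \eqref{eq:LIto} are then bounded by $CN^{C\kappa'}$ in $H^{s-2}$. Apply Kolmogorov's criterion and choose $\kappa'$ small.
\end{proof}

\section{The stopped error process}\label{sec:4}

From now on Assumption \ref{ass} holds, $N$ is large, and we write $u=u^N$, $\mu=\mu^N$, $\rho=\rho^N$ and $w:=\mu-u$. We write $A\lA B$ if $A\le C_\kappa N^\kappa B$ for every $\kappa>0$, with deterministic constants that are uniform in time, space and frequency. In particular $\nu^{-1}\lA1$ and $\log N\lA1$.

\subsection{Parameters and stopping times}

It suffices to prove Theorem \ref{thm:main} when $4\theta<\min\{(1-\beta)/2,\,2\beta/d\}$. Set
\[
\delta:=(N\eps^d)^{-1/2},\qquad\ee:=\delta+\eps^2,\qquad\gamma:=N^\theta\ee ,
\]
and let $\lambda_0$ be the power of two in $[N^{\theta/(d+4)},2N^{\theta/(d+4)})$. Then
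\begin{equation}\label{eq:par}
N^{-1/2}\le\ee\le\gamma\le\lambda_0^{-2},\qquad\lambda_0^2\gamma^2\le\ee,\qquad\delta^2\gamma^{-2}\le\lambda_0^{-1},\qquad 2\lambda_0\le\eps^{-1}\le N .
\end{equation}

The letters $\lambda,\Lambda,L\ge1$ denote powers of two. Fix a smooth even $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $S_\lambda$ be the Fourier multiplier $\chi(|\xi|/\lambda)$, and let $P_\lambda=S_\lambda-S_{\lambda/2}$. We measure the error in the norm
\[
\|h\|_*:=\sup_\lambda\mm_\lambda^{-1}\|S_\lambda h\|_\infty,\qquad\mm_\lambda:=(1+\eps\lambda)^{d+1}.
\]
This is a supremum norm at resolution $\eps$. Since $\|S_\lambda w\|_\infty\le C\lambda^d$, the map $t\mapsto\|w_t\|_*$ is continuous, and
\begin{equation}\label{eq:UV}
\mm_\lambda^{-1}\|S_\lambda w\|_\infty\le C/N\qquad\text{for }\lambda\ge N^{d+2}.
\end{equation}

By Proposition \ref{prop:reg}, L\'evy's modulus of continuity and a diagonal argument, there are deterministic sequences $k_N\to\infty$ and $\varpi=\varpi_N\to\infty$, with $\varpi=N^{o(1)}$, such that with probability tending to one
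\begin{equation}\label{eq:good}
\|u_t\|_{C^{k_N}}\le\varpi,\qquad\|u_t-u_s\|_\infty\le\varpi|t-s|^{1/4},\qquad|W_t-W_s|^2\le\varpi|t-s|\log\frac{eT}{|t-s|}
\end{equation}
for all $0\le s<t\le T$. Since $\hat\eta$ decays rapidly, we can also arrange that $\eta^\flat:=S_{\varpi/\eps}\eta_\eps$ satisfies
\begin{equation}\label{eq:flat}
\|(\eta_\eps-\eta^\flat)*h\|_{C^k}\le C_kN^{-k}\|h\|_*\qquad\text{for every }k .
\end{equation}
Let $\tau_0\le T$ be the first time at which \eqref{eq:good} fails, with $\tau_0=T$ if there is none, and set
\[
\tau:=\tau_0\wedge\inf\{t\ge0:\|w_t\|_*\ge\gamma\}.
\]
All estimates in Sections \ref{sec:4} and \ref{sec:5} are for times $t<\tau$. Testing $\mu\ge0$ against a non-negative band-limited function gives
\begin{equation}\label{eq:mass}
\mu_t(B_{1/\lambda}(y))\le C\lambda^{-d}\mm_\lambda .
\end{equation}

\subsection{The equation for the error}

Let $\cG_\iota(\mu):=\mu\,g_\iota(\eta_\eps*\mu,\cdot)$. Its derivative is
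\[
D\cG_\iota(\mu)[h]=g_\iota(\eta_\eps*\mu,\cdot)\,h+\mu\,\partial_vg_\iota(\eta_\eps*\mu,\cdot)\,\eta_\eps*h .
\]
The vector field multiplying $\dd W^\iota$ in \eqref{eq:P} moves $\mu$ in the direction $-\Div\cG_\iota(\mu)$. It\^o's formula therefore gives
\begin{equation}\label{eq:mu}
\dd\mu=\nu\Delta\mu\,\dd t+\frac12\sum_\iota\Div\big(D\cG_\iota(\mu)[\Div\cG_\iota(\mu)]\big)\dd t-\sum_\iota\Div\cG_\iota(\mu)\,\dd W^\iota+\dd\cM .
\end{equation}
The martingale $\cM$ is driven by the $B^i$, and
\begin{equation}\label{eq:bracket}
\dd[\cM(f_1),\cM(f_2)]=\frac{2\nu}N\int_{\T^d}\nabla f_1\cdot\nabla f_2\,\dd\mu\,\dd t .
\end{equation}

We introduce the flux difference, the consistency error and the linearized flux:
\[
F_\iota:=\cG_\iota(u+w)-\cG_\iota(u),\qquad q_\iota:=\cG_\iota(u)-u\,g_\iota(u,\cdot),\qquad\cA_\iota h:=D\cG_\iota(u)[h]=a_\iota h+b_\iota\,\eta_\eps*h .
\]
Here $a_\iota=g_\iota(\eta_\eps*u,\cdot)$ and $b_\iota=u\,\partial_vg_\iota(\eta_\eps*u,\cdot)$. Let $u_\iota'$, $a'_\iota$, $b_\iota'$, $c'_\iota$, $q_\iota'$ be the coefficients of $\dd W^\iota$ in the It\^o differentials of $u$, $a_\iota$, $b_\iota$, $c_\iota(u,\cdot)$, $q_\iota$. Set
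\[
\cA'_\iota h:=a_\iota'h+b_\iota'\,\eta_\eps*h,\qquad A_\iota:=-\Div\cA_\iota,\qquad A_\iota':=-\Div\cA'_\iota .
\]
Since $\eta$ is even, for every $k$,
\begin{equation}\label{eq:cons}
\|q_\iota\|_{C^k}+\|q'_\iota\|_{C^k}+\|a_\iota+b_\iota-c_\iota(u,\cdot)\|_{C^k}+\|a'_\iota+b'_\iota-c'_\iota\|_{C^k}\lA\eps^2 .
\end{equation}

\begin{lemma}\label{lem:error}
The error satisfies
\begin{equation}\label{eq:w}
\dd w=\Big(\nu\Delta w+\frac12\sum_\iota(A_\iota^2+A_\iota')w+\Div J+\Div E\Big)\dd t+\sum_\iota(A_\iota w-\Div G_\iota)\,\dd W^\iota+\dd\cM ,
\end{equation}
where $G_\iota=F_\iota-\cA_\iota w+q_\iota$ and
\[
J:=\frac12\sum_\iota\big(D\cG_\iota(\mu)[\Div F_\iota]-\cA_\iota\Div\cA_\iota w\big).
\]
Moreover,
\begin{equation}\label{eq:crude}
\|F_\iota\|_*+\|\cA'_\iota w\|_*\lA\gamma,\qquad\|G_\iota\|_*+\|E\|_*\lA\ee,\qquad\|S_\lambda J\|_\infty\lA\gamma^2(\lambda+\eps^{-1})\mm_\lambda .
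\end{equation}
\end{lemma}

\begin{proof}
Subtract \eqref{eq:LIto} from \eqref{eq:mu} and use $\Div\cG_\iota(\mu)=-u_\iota'+\Div(F_\iota+q_\iota)$. This gives \eqref{eq:w} with
\[
2E=\sum_\iota\Big(D\cG_\iota(\mu)[\Div q_\iota]-q'_\iota-\big(D\cG_\iota(\mu)-D\cG_\iota(u)\big)[u'_\iota]+\cA_\iota'w\Big).
\]
For the estimates we use
\[
\eps^j\|\nabla^j\eta_\eps*h\|_\infty\le C_j\|h\|_*,\qquad\|fh\|_*\le C\|h\|_*\max_{j\le d+2}\eps^j\|\nabla^jf\|_\infty .
\]
The first inequality follows from the rapid decay of $\hat\eta$. For the second, let $\lambda'$ be the smallest power of two above $\lambda\vee\eps^{-1}$, and write
\[
S_\lambda(fh)=S_\lambda(S_{\lambda'}f\,S_{4\lambda'}h)+\sum_{\Lambda>\lambda'}S_\lambda(P_\Lambda f\,S_{4\Lambda}h).
\]
Then use $\|P_\Lambda f\|_\infty\le C\Lambda^{-d-2}\|\nabla^{d+2}f\|_\infty$.

By Taylor's formula, $F_\iota-\cA_\iota w$ and the sum of the last two terms in $E$ are $\lA\gamma^2$ in the norm $\|\cdot\|_*$. Together with \eqref{eq:cons} and \eqref{eq:par}, this proves the first two bounds. The third follows from
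\[
2J=\sum_\iota\Big((g_\iota(\rho,\cdot)-a_\iota)\Div F_\iota+(\mu\,\partial_vg_\iota(\rho,\cdot)-b_\iota)\,\eta_\eps*\Div F_\iota+\cA_\iota\Div(F_\iota-\cA_\iota w)\Big)
\]
and the identity $f\Div h=\Div(fh)-\nabla f\cdot h$.
\end{proof}

\section{A Boltzmann--Gibbs principle uniform in the scale}\label{sec:5}

For $\lambda\ll\eps^{-1}$, the factor $\eps^{-1}$ in \eqref{eq:crude} is too large. The next proposition replaces it by $\lambda$, at the price of a small corrector and a small martingale. Let $\bW$ be the vector of all components of $W,B^1,\dots,B^N$.

\begin{proposition}\label{prop:BG}
For every $\lambda\ge\lambda_0$ there are progressively measurable fields $\Psi_\lambda,\cR_\lambda,\Sigma_\lambda$ such that, for every $x$ and for $t<\tau$,
\begin{equation}\label{eq:BG}
S_\lambda J\,\dd t=\dd\Psi_\lambda+\cR_\lambda\,\dd t+\Sigma_\lambda\cdot\dd\bW,\qquad\lambda|\Psi_\lambda|+\lambda^{-1}|\cR_\lambda|+|\Sigma_\lambda|\lA\ee\,\mm_\lambda .
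\end{equation}
Here $|\Sigma_\lambda|$ is the Euclidean norm.
\end{proposition}

For $\lambda>\eps^{-1}$ this follows from \eqref{eq:crude}, with $\Psi_\lambda=0$ and $\Sigma_\lambda=0$. For the rest of the section we fix $\lambda\in[\lambda_0,\eps^{-1}]$ and $x\in\R^d$.

\subsection{Clustered operators and reflection}

We use polynomials in $w$ whose coefficients are smooth random fields. Such a polynomial has finitely many \emph{slots}. Each slot carries a variable $y_i\in\R^d$ and a label, which is either $w$ or a scalar coefficient field $z_i$. The \emph{value} of a kernel $\psi$ is
\[
\langle\psi\rangle_t:=\int\psi(y)\prod_{w\text{-slots}}w_t(\dd y_i)\prod_{z\text{-slots}}z_i(t,y_i)\,\dd y_i ,
\]
where all integrals are over $\R^d$. Kernels may carry finitely many vector indices, which we suppress. We write $\nabla$ for the gradient in the $w$-slots, and $\Pi_\Lambda$ for the operator which applies $S_\Lambda$ in every slot.

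An operator between kernels is given by $(K\psi)(\dd y')=\int\psi(y)K(y,\dd y')\,\dd y$. We call $K$ \emph{clustered} if its input and output slots are partitioned into blocks with two properties. Every block contains an input slot, and $K$ is invariant under a common translation of the variables of any one block. Let $\diam(y,y')$ be the sum of the diameters of the blocks, and set
\[
\|K\|_{\Lambda,p}:=\sup_y\int(1+\Lambda\diam(y,y'))^p\,|K(y,\dd y')|,\qquad\|\psi\|_{(p)}:=\int\big(1+\lambda\max_i|y_i-x|\big)^p|\psi(y)|\,\dd y .
\]
We omit $p$ in bounds $\lA$ that hold for every fixed $p$. A composition of clustered operators is clustered: join the blocks that share an intermediate slot. By the triangle inequality, for $\Lambda\ge\lambda$,
\begin{equation}\label{eq:comp}
\|K_2K_1\|_{\Lambda,p}\le C\|K_2\|_{\Lambda,p}\|K_1\|_{\Lambda,p},\qquad\|K\psi\|_{(p)}\le C\|K\|_{\Lambda,p}\|\psi\|_{(p)} .
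\end{equation}
We call $K$ \emph{odd} if $K(-y,-\dd y')=-K(y,\dd y')$ in each component. Odd operators become smaller on low frequencies.

\begin{lemma}\label{lem:odd}
Let $K$ be clustered and odd, and let $\Lambda\le L$. For every $p$ there are $p'$ and $C$, depending only on $p$, $d$ and the number of slots, such that
\[
\|\Pi_\Lambda K\Pi_\Lambda\|_{\Lambda,p}\le C\,\frac\Lambda L\,\|K\|_{L,p'} .
\]
\end{lemma}

\begin{proof}
Let there be $I$ input slots, $O$ output slots and $b\le I$ blocks. Choose an input slot in each block, and let $t\in\R^{db}$ collect the variables of these slots. Write $(y,y')=e(t)+\zeta$, where $e(t)$ assigns to each slot the chosen variable of its block. By invariance, $\dd y\,K(y,\dd y')=\dd t\,k(\dd\zeta)$ for a measure $k$. Integration over the $I-b$ remaining input variables gives, for every $q$,
\[
\int(1+L|\zeta|)^{q+1}|k|(\dd\zeta)\le CL^{-d(I-b)}\|K\|_{L,q+dI+2}.
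\]
The measure $k$ is odd, so its total mass is zero. Let $\phi_\Lambda$ be the convolution kernel of $\Pi_\Lambda$ in $I+O$ slots. Then $\Pi_\Lambda K\Pi_\Lambda$ has the density
\[
\iint\big(\phi_\Lambda(\mathbf y-\zeta)-\phi_\Lambda(\mathbf y)\big)\,k(\dd\zeta)\,\dd t,\qquad\mathbf y:=(y,y')-e(t).
\]
The integrand is bounded by $C\Lambda|\zeta|(1+\Lambda|\zeta|)^q\Lambda^{d(I+O)}(1+\Lambda|\mathbf y|)^{-q}$, and $\diam(y,y')\le C|\mathbf y|$. Take $q$ large and integrate over $t$, $y'$ and $\zeta$. The result is at most $C(\Lambda/L)^{1+d(I-b)}\|K\|_{L,p'}$.
\end{proof}

\subsection{The generator on polynomials}\label{subsec:gen}

Fix $t_0\ge0$, and consider times $t\in[t_0,t_0+2\lambda_0^{-4}]$ with $t<\tau$. On this interval the vectors $a^0_\iota:=a_\iota(t_0,x)$ and $b^0_\iota:=b_\iota(t_0,x)$ are bounded constants, known at time $t_0$.

Choose $n_1$, independent of $N$, with $\gamma^{n_1}\le N^{-10}$. We approximate $F_\iota$ by the polynomial
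\[
F^\flat_\iota:=\sum_{k=0}^{n_1}z_{\iota,k}\,w\,(\eta^\flat*w)^k+\sum_{k=1}^{n_1}\tilde z_{\iota,k}\,(\eta^\flat*w)^k ,
\]
where
\[
z_{\iota,k}:=\frac1{k!}S_{\lambda_0}\big(\partial_v^kg_\iota(\eta_\eps*u,\cdot)\big),\qquad\tilde z_{\iota,k}:=\frac1{k!}S_{\lambda_0}\big(u\,\partial_v^kg_\iota(\eta_\eps*u,\cdot)\big).
\]
Since $D\cG_\iota(\mu)$ is the derivative of $F_\iota$ in $w$, we approximate $D\cG_\iota(\mu)[\Div F_\iota]$ by $DF_\iota^\flat[\Div F_\iota^\flat]$. Let $J^\flat$ be the part of $\frac12\sum_\iota DF_\iota^\flat[\Div F_\iota^\flat]$ of degree at least two in $w$; it approximates $J$. By Taylor's formula, \eqref{eq:good} and \eqref{eq:flat}, these three approximations have errors $\lA N^{-8}$ at all frequencies $\lA\eps^{-1}$.

In the linear part of $F^\flat_\iota$, split $z_{\iota,0}=a_\iota^0+(z_{\iota,0}-a_\iota^0)$ and $\tilde z_{\iota,1}=b_\iota^0+(\tilde z_{\iota,1}-b_\iota^0)$. We call the monomials $a^0_\iota w$ and $b_\iota^0\,\eta^\flat*w$ \emph{frozen}. We call the components of the two differences \emph{small} fields. By \eqref{eq:good}, a small field satisfies
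\begin{equation}\label{eq:small}
|z(t,y)|\lA\lambda_0^{-1}(1+\lambda|y-x|).
\end{equation}
The other coefficient fields are $S_{\lambda_0}u$ and the components of the remaining $z_{\iota,k}$ and $\tilde z_{\iota,k}$. All coefficient fields have frequencies at most $2\lambda_0$. They are $\lA1$, and so are their drift and diffusion coefficients.

Now apply It\^o's formula to $\langle\psi\rangle$, for a fixed Schwartz kernel $\psi$. We list the principal terms here and estimate all others in Subsection \ref{subsec:proofBG}. The Laplacian, and the terms built from frozen monomials alone, give the drift $-\langle\sD\psi\rangle$. Here $\sD$ is the even Fourier multiplier
\[
\sD(\xi):=\nu\sum_i|\xi_i|^2+\frac12\sum_\iota\Big(\sum_i\xi_i\cdot\big(a^0_\iota+b^0_\iota\,\widehat{\eta^\flat}(\xi_i)\big)\Big)^2\ge\nu|\xi|^2 ,
\]
and $\xi=(\xi_i)$ collects the frequencies of the $w$-slots. The other principal terms are of three kinds.
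\begin{itemize}
\item[(a)] One $w$-slot is replaced by the divergence of a monomial of $\frac12DF^\flat_\iota[\Div F^\flat_\iota]$ which is not built from frozen monomials alone.
\item[(b)] Two $w$-slots are replaced by divergences of monomials of $F^\flat_\iota$, not both frozen. These terms come from the covariation of the common noise.
\item[(c)] Two $w$-slots $i,j$ are \emph{contracted}, in accordance with \eqref{eq:bracket}. The kernel becomes $2\nu N^{-1}\nabla_i\cdot\nabla_j\psi|_{y_i=y_j}$, and the merged slot has the label $w$ or $S_{\lambda_0}u$.
\end{itemize}
Each term has the form $\langle V\nabla\psi\rangle$ with a clustered operator $V$, which we call a \emph{step}. A step is built from duplications and identifications of variables, convolutions with the even kernel $\eta^\flat$, constant coefficients, and exactly one derivative. Hence \emph{every step is odd}. The dependence of the coefficients on space does not affect this, because it is carried by the $z$-slots. A step does not change the frequencies of existing $z$-slots.

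Let $\Lambda_1$ be the power of two in $[\varpi^2/\eps,2\varpi^2/\eps)$. From now on we replace each step $V$ by $\Pi_{\Lambda_1}V\Pi_{\Lambda_1}$; we check below that this has no effect on the values we use. Then
\begin{equation}\label{eq:bare}
\|V\|_{\Lambda_1}\lA\Lambda_1\ \text{ in cases (a) and (b)},\qquad\|V\|_{\Lambda_1}\lA N^{-1}\Lambda_1^{d+1}\lA\delta^2\Lambda_1\ \text{ in case (c)} .
\end{equation}
Indeed, by the Leibniz rule the derivative can be placed on one of the cut-offs, and the weighted $L^1$ norms of $\eta^\flat$ are $\lA1$ because $\eps\Lambda_1\lA1$. In case (c), the identification of two input variables costs a further factor $\Lambda_1^d$.

\subsection{Estimates for the iterated correctors}

Let $H_\Lambda$ be the multiplier $\chi(|\xi|/\Lambda)$, acting jointly on the $w$-slots, with $H_\Lambda=1$ if there are none. For $\lambda\le\Lambda\le\Lambda_1$ define
\[
\dot C_\Lambda:=\frac{H_{2\Lambda}-H_\Lambda}{\sD},\qquad C_\Lambda:=\sum_{\Lambda\le L<\Lambda_1}\dot C_L=\frac{H_{\Lambda_1}-H_\Lambda}{\sD},
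\]
both being zero if there are no $w$-slots. The symbol of $\dot C_\Lambda$ is even and supported in $\Lambda\le|\xi|\le4\Lambda$. On this set $\sD\ge\nu\Lambda^2$ and $|\partial^\alpha\sD|\lA\Lambda^{2-|\alpha|}$. Regard a multiplier as a clustered operator in which each block consists of one input slot and its output slot. Then
\begin{equation}\label{eq:prop}
\|\nabla^j\dot C_\Lambda\|_\Lambda\lA\Lambda^{j-2},\qquad\text{and }\nabla\dot C_\Lambda\text{ is odd}.
\end{equation}

A \emph{word} $\Gamma=(V_1,\dots,V_n)$ is a sequence of composable steps. Let $\cc=\cc(\Gamma)$ be its number of contractions, and set
\[
K^\Gamma_\Lambda:=V_n\nabla C_\Lambda\,V_{n-1}\nabla C_\Lambda\cdots V_2\nabla C_\Lambda\,V_1 .
\]
This is a product of $2n-1$ odd operators, so it is odd. Changing the factors $C_\Lambda$ one at a time gives, for $\Lambda\le\Lambda'$,
\begin{equation}\label{eq:flow}
K_\Lambda^\Gamma=K^\Gamma_{\Lambda'}+\sum_{\Gamma=(\Gamma_1,\Gamma_2)}\ \sum_{\Lambda\le L<\Lambda'}K_{\Lambda'}^{\Gamma_2}\,\nabla\dot C_L\,K_\Lambda^{\Gamma_1},
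\end{equation}
where $\Gamma_1$ and $\Gamma_2$ are non-empty.

Let $\varphi$ be the kernel of $h\mapsto S_\lambda h(x)$, multiplied by a coordinate vector of $\R^d$. Let $Z$ apply $S_{2\lambda}$ in every $z$-slot. The operator $Z$ does not change values.

\begin{lemma}\label{lem:flow}
For every fixed word $\Gamma$, every fixed power of two $Q\ge4$, and all $\Lambda\in[\lambda,\Lambda_1]$,
\begin{equation}\label{eq:lowlow}
\|\Pi_{Q\Lambda}K^\Gamma_\Lambda\Pi_{Q\Lambda}\|_\Lambda\lA\Lambda\,\delta^{2\cc}.
\end{equation}
If $\Gamma$ has a single input slot, then also
\begin{equation}\label{eq:high}
\|Z\Pi_{4\Lambda}K^\Gamma_\lambda\varphi\|\lA\Lambda\,\delta^{2\cc}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{eq:lowlow}.} We use induction on the length $n$, for all $Q$ at once. For $n=1$, the claim follows from \eqref{eq:bare} if $Q\Lambda>\Lambda_1$, and from \eqref{eq:bare} and Lemma \ref{lem:odd} otherwise.

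For $n\ge2$ we have $K^\Gamma_{\Lambda_1}=0$. Summing \eqref{eq:flow} over consecutive scales gives
\[
K^\Gamma_\Lambda=\sum_{\Lambda\le L<\Lambda_1}\ \sum_{\Gamma=(\Gamma_1,\Gamma_2)}K^{\Gamma_2}_{2L}\,\nabla\dot C_L\,K_L^{\Gamma_1}.
\]
Between two factors $\Pi_{Q\Lambda}$, a term of this sum can be replaced by
\[
K':=\big(\Pi_{2QL}K^{\Gamma_2}_{2L}\Pi_{2QL}\big)\,\nabla\dot C_L\,\big(\Pi_{2QL}K_L^{\Gamma_1}\Pi_{2QL}\big).
\]
Indeed, in the middle the $w$-frequencies are at most $4L$, by the support of $\dot C_L$. The $z$-frequencies there persist to the output, so they are at most $2Q\Lambda\le2QL$.

The operator $K'$ is odd. By the induction hypothesis, \eqref{eq:prop} and \eqref{eq:comp},
\[
\|K'\|_L\lA L\cdot L^{-1}\cdot L\,\delta^{2\cc}=L\,\delta^{2\cc}.
\]
Lemma \ref{lem:odd}, at the scales $Q\Lambda\le QL$, gives $\|\Pi_{Q\Lambda}K'\Pi_{Q\Lambda}\|_\Lambda\lA\Lambda\delta^{2\cc}$. There are $O(\log N)$ scales $L$, so \eqref{eq:lowlow} follows.

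\emph{Proof of \eqref{eq:high}.} Use \eqref{eq:flow} for the pair $(\lambda,\Lambda)$. The factor $Z$ restricts all $z$-frequencies to at most $4\lambda$, so we may again insert cut-offs:
\[
Z\Pi_{4\Lambda}K^\Gamma_\lambda\varphi=Z\big(\Pi_{4\Lambda}K^\Gamma_\Lambda\Pi_{4\Lambda}\big)\varphi+\sum_{(\Gamma_1,\Gamma_2)}\sum_{\lambda\le L<\Lambda}Z'\big(\Pi_{4\Lambda}K^{\Gamma_2}_\Lambda\Pi_{4\Lambda}\big)\nabla\dot C_L\big(Z\Pi_{4L}K^{\Gamma_1}_\lambda\varphi\big).
\]
Here $Z'$ applies $S_{2\lambda}$ in the $z$-slots created by $\Gamma_2$. The first term is $\lA\Lambda\delta^{2\cc}$ by \eqref{eq:lowlow}. By \eqref{eq:lowlow}, \eqref{eq:prop} and induction on $n$, each other term is $\lA\Lambda\cdot L^{-1}\cdot L\,\delta^{2\cc}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:BG}}\label{subsec:proofBG}

\emph{The corrector.} Call a word \emph{admissible} if it has a single input slot, and its first step is of kind (a) and comes from a monomial of $J^\flat$. The values $\langle V_1\varphi\rangle$ of these first steps add up to one component of $-S_\lambda J^\flat(x)$. Choose $n_2$, independent of $N$, with $\lambda_0^{n_2}\ge N$. Define the corresponding component of the corrector by
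\[
\Psi:=\sum_{\Gamma\text{ admissible},\ |\Gamma|\le n_2}\langle\psi^\Gamma\rangle,\qquad\psi^\Gamma:=ZC_\lambda K^\Gamma_\lambda\varphi=\sum_{\lambda\le\Lambda<\Lambda_1}\dot C_\Lambda\,Z\Pi_{4\Lambda}K_\lambda^\Gamma\varphi .
\]
The number of words does not depend on $N$.

Once the $z$-frequencies are restricted by $Z$, a step increases the sum of the moduli of the $w$-frequencies by at most $C\varpi/\eps$. Along words of length at most $n_2+1$, this sum therefore stays below $C\varpi/\eps<\Lambda_1$. Hence the cut-offs $\Pi_{\Lambda_1}$ and $H_{\Lambda_1}$ have no effect, as announced.

By \eqref{eq:prop} and \eqref{eq:high},
\begin{equation}\label{eq:psi}
\lambda\|\psi^\Gamma\|+\|\nabla\psi^\Gamma\|+\Lambda_1^{-1}\|\nabla^2\psi^\Gamma\|\lA\delta^{2\cc}.
\end{equation}
In particular, the band-limited kernels $\psi^\Gamma$ are Schwartz functions.

Suppose the output of $\Gamma$ has $k$ slots labelled $w$ and $l$ small fields. On these slots, let $\psi$ be a kernel with frequencies at most $\Lambda_1$. Since $\|S_{\Lambda_1}w\|_\infty\lA\gamma$, \eqref{eq:small} gives
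\begin{equation}\label{eq:value}
|\langle\psi\rangle|\lA\gamma^k\lambda_0^{-l}\|\psi\|_{(l)} .
\end{equation}
A step of kind (a) or (b) increases $k$ or $l$, and decreases neither. A contraction decreases $k$ by at most two. The first step gives $k\ge2$. By \eqref{eq:par}, every admissible word thus satisfies
\begin{equation}\label{eq:weight}
\gamma^k\delta^{2\cc}\le\gamma^2,\qquad\gamma^k\lambda_0^{-l}\delta^{2\cc}\le\gamma^2\lambda_0^{1-|\Gamma|}.
\end{equation}
In particular $|\Psi|\lA\gamma^2/\lambda$.

\emph{The principal drift.} We have $-\sD C_\lambda=H_\lambda-1$ on our kernels, and $V\nabla C_\lambda K_\lambda^\Gamma=K_\lambda^{(\Gamma,V)}$. So the principal terms of the drift of $\Psi$ telescope. Their sum is the chosen component of $S_\lambda J^\flat(x)$, plus
\[
\sum_{|\Gamma|\le n_2}\langle H_\lambda ZK^\Gamma_\lambda\varphi\rangle+\sum_{|\Gamma|=n_2+1}\langle ZK^\Gamma_\lambda\varphi\rangle ,
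\]
where both sums run over admissible words. We use \eqref{eq:value} and \eqref{eq:weight}. By \eqref{eq:high} with $\Lambda=\lambda$, the first sum is $\lA\lambda\gamma^2$. By \eqref{eq:high} with $\Lambda=\Lambda_1$, the second is $\lA\Lambda_1\gamma^2\lambda_0^{-n_2}\lA\gamma^2$.

\emph{The remaining drift.} The following terms of It\^o's formula were left out in Subsection \ref{subsec:gen}. Each is $\lA\gamma^2$.
\begin{enumerate}
\item The drift $\Div(E-\frac12\sum_\iota\cA'_\iota w)$ in one $w$-slot. After an integration by parts, the kernel is $\nabla\psi^\Gamma$ and the slot contains a field of norm $\|\cdot\|_*\lA\gamma$. Use \eqref{eq:psi} and the first bound in \eqref{eq:weight}.
\item Covariations involving $\Div q_\iota$. This field is $\lA\eps^2\le\gamma$, and at most one derivative has to be moved onto the kernel. The same bounds apply.
\item Drifts of coefficient fields, and covariations involving coefficient fields. Again at most one derivative falls on the kernel. Small fields may lose their smallness, but the first bound in \eqref{eq:weight} does not use it.
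\item The errors of the approximations by $F^\flat_\iota$ and $J^\flat$, and of replacing $u$ by $S_{\lambda_0}u$ in (c). The first errors are $\lA N^{-8}$, against a loss of at most $\Lambda_1\gamma^{-1}\lA N^{3/2}$ by \eqref{eq:psi}. The last is smaller than every power of $N^{-1}$.
\item Periodic images. For kernels on $\R^d$, the bracket \eqref{eq:bracket} contracts along $y_j=y_i+n$ for all $n\in\mathbb Z^d$, and (c) contains only $n=0$. By band-limitation and \eqref{eq:psi}, $|\nabla^2\psi^\Gamma(y)|\lA N^C(1+\lambda\max_i|y_i-x|)^{-p}$ for every $p$, with $C$ independent of $p$. Since $\lambda\ge\lambda_0$, the terms with $n\ne0$ are smaller than every power of $N^{-1}$.
\end{enumerate}

\emph{The martingale part.} The coefficient of $\dd W^\iota$ in $\dd\Psi$ is $\lA\gamma^2$, as in items 1 and 3. For the $B^i$, differentiate $\psi^\Gamma$ in one $w$-slot, integrate the other slots against their labels, and periodize. The resulting function $f$ has frequencies at most $\Lambda_1$, and $\|f\|_{L^1(\T^d)}\lA\gamma$. Hence $\|f\|_\infty\lA\eps^{-d}\gamma$. Writing $f=S_{\Lambda_1}f$ and using \eqref{eq:mass}, we also get $\int|f|\,\dd\mu\lA\gamma$. By \eqref{eq:bracket}, the quadratic variation per unit time is $\lA N^{-1}\eps^{-d}\gamma^2\le\gamma^4$.

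This proves \eqref{eq:BG} on $[t_0,t_0+2\lambda_0^{-4}]$, with $\gamma^2$ in place of $\ee\,\mm_\lambda$.

\emph{Gluing in time.} Let $t_0$ run over the multiples of $\lambda_0^{-4}$, and combine the correctors by a deterministic partition of unity with derivatives $O(\lambda_0^4)$. This adds a drift $\lA\lambda_0^4\gamma^2/\lambda\le\lambda\lambda_0^2\gamma^2\le\lambda\ee$. All fields depend continuously on $x$, and the proof is complete. \qed

\section{Convergence of the particle system to the local SPDE}\label{sec:6}

We show that the bound $\|w\|_*\le\gamma$ improves itself. High frequencies are damped by the viscosity. For low frequencies we use an $L^1$ estimate for the linearized local equation, which avoids constants that are exponential in $\varpi$.

\begin{lemma}[High frequencies]\label{lem:HF}
For every $p\ge2$ and all $\lambda\ge\lambda_0/4$,
\[
\cE_\lambda:=\mm_\lambda^{-1}\sup_{t\le T,\,x}\big\|\one_{t<\tau}P_\lambda w_t(x)\big\|_{L^p(\Omega)}\lA\ee .
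\]
\end{lemma}

\begin{proof}
We know that $\cE_\lambda\le C\gamma$, and \eqref{eq:UV} proves the claim for $\lambda\ge2N^{d+2}$. For any fixed $c>0$ and $c\lambda_0\le\lambda\le2N^{d+2}$ we show
\begin{equation}\label{eq:rec}
\cE_\lambda\lA\Theta_\lambda:=\lambda^{-1/2}\max_{\lambda/4\le\lambda'\le4\lambda}\cE_{\lambda'}+\ee .
\end{equation}
Since $\gamma\le\lambda_0^{d+4}\ee$, the lemma follows after $2d+8$ iterations.

\emph{Freezing the coefficients.} Set $v:=P_\lambda(w-\Div\Psi_{2\lambda\vee\lambda_0})$. By Proposition \ref{prop:BG}, $|v-P_\lambda w|\lA\ee\,\mm_\lambda$. Fix $(t,x)$, and let
\[
\ell:=\nu^{-1}\lambda^{-2}(\log N)^2\lA\lambda^{-2},\qquad s:=(t-\ell)_+ .
\]
Let $A^0_\iota$ be the operator $A_\iota$ with $a_\iota,b_\iota$ frozen at $(s,x)$. The $A_\iota^0$ are commuting Fourier multipliers. Their symbols are purely imaginary, because $\eta$ is even. For times $r\in[s,t]$ with $r<\tau$, equations \eqref{eq:w} and \eqref{eq:BG} give
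\[
\dd v=\Big(\nu\Delta v+\frac12\sum_\iota(A^0_\iota)^2v+f\Big)\dd r+\sum_\iota A^0_\iota v\,\dd W^\iota+h\cdot\dd\bW+P_\lambda\dd\cM ,
\]
where
\begin{equation}\label{eq:fh}
\big\|\one_{r<\tau}\big(\lambda^{-2}|f|+\lambda^{-1}|h|\big)(r,y)\big\|_{L^p(\Omega)}\lA(1+\lambda|y-x|)^2\,\mm_\lambda\Theta_\lambda .
\end{equation}

To verify \eqref{eq:fh}, note that the terms containing $\Psi$, $\cR$, $\Sigma$, $E$ or $G_\iota$ are bounded by \eqref{eq:BG} and \eqref{eq:crude}. The other terms are multiples of $P_\lambda(A_\iota^2+A_\iota'-(A^0_\iota)^2)w$ and $P_\lambda(A_\iota-A^0_\iota)w$. By \eqref{eq:good}, their coefficients can be truncated by $S_{\lambda/32}$, with an error smaller than every power of $N^{-1}$. Then $w$ can be replaced by $\tilde P_\lambda w$, where $\tilde P_\lambda:=\sum_{\lambda/4\le\lambda'\le4\lambda}P_{\lambda'}$. Terms with a derivative on a coefficient, and the term with $A'_\iota$, gain a factor $\lambda^{-1}$. In the remaining terms we use
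\[
|a_\iota(r,y)-a_\iota(s,x)|+|b_\iota(r,y)-b_\iota(s,x)|\lA\ell^{1/4}+|y-x|\lA\lambda^{-1/2}(1+\lambda|y-x|).
\]

\emph{Removing the frozen noise.} Define the adapted multiplier
\[
U_r:=\tilde P_\lambda\exp\Big((t-r)\nu\Delta-\sum_\iota(W^\iota_r-W^\iota_s)A^0_\iota\Big).
\]
Let $h_\iota$ be the component of $h$ that multiplies $\dd W^\iota$. By It\^o's formula,
\begin{equation}\label{eq:Uv}
\dd(U_rv_r)=U_r\Big(f-\sum_\iota A_\iota^0h_\iota\Big)\dd r+U_rh\cdot\dd\bW+U_rP_\lambda\,\dd\cM .
\end{equation}
By \eqref{eq:good}, $\lambda|W_r-W_s|\lA1$. The derivatives of order $j$ of the symbol of $U_r$ are therefore $\lA\lambda^{-j}$. Hence the kernels of $U_r$, $\lambda^{-1}\nabla U_r$ and $\lambda^{-1}U_rA^0_\iota$ obey the deterministic bound $\lA\lambda^d(1+\lambda|y|)^{-k}$, for every $k$. The same holds for $\tilde P_\lambda\exp(\sum_\iota(W^\iota_t-W^\iota_s)A^0_\iota)$, which recovers $v_t$ from $U_tv_t$.

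Integrate \eqref{eq:Uv} from $s\wedge\tau$ to $t\wedge\tau$, and apply the Minkowski and Burkholder--Davis--Gundy inequalities. Since $\ell\lambda^2\lA1$, the first two terms are bounded by the right-hand side of \eqref{eq:fh}. By \eqref{eq:bracket} and \eqref{eq:mass}, the third has quadratic variation
\[
\lA\ell\,N^{-1}\lambda^{d+2}\mm_\lambda\lA\delta^2(\eps\lambda)^d\,\mm_\lambda\le\delta^2\mm_\lambda^2 .
\]

It remains to bound $U_sv_s$. If $s>0$, the heat semigroup contributes a factor $C\exp(-c(\log N)^2)$. If $s=0$, Rosenthal's inequality for the independent initial positions gives
\begin{equation}\label{eq:init}
\|S_\lambda w_0(y)\|_{L^p(\Omega)}\le C\big((\lambda^d/N)^{1/2}+\lambda^d/N\big)\le C\delta\,\mm_\lambda ,
\end{equation}
and the same bound holds for $P_\lambda w_0$. This proves \eqref{eq:rec}.
\end{proof}

\begin{lemma}[Low frequencies]\label{lem:LF}
With probability tending to one, $\sup_{t<\tau}\|S_{\lambda_0}w_t\|_\infty\le C\lambda_0^{d+3}\ee$.
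\end{lemma}

\begin{proof}
Set $v:=S_{\lambda_0}(w-\Div\Psi_{2\lambda_0})$, so that $|v-S_{\lambda_0}w|\lA\ee$. With $c_\iota=c_\iota(u,\cdot)$, we claim that
\begin{equation}\label{eq:vlow}
\dd v=\Big(\nu\Delta v+\frac12\sum_\iota\Div\big(c_\iota\Div(c_\iota v)-c_\iota'v\big)+f\Big)\dd t-\sum_\iota\Div(c_\iota v)\,\dd W^\iota+h\cdot\dd\bW ,
\end{equation}
where
\[
\big\|\one_{t<\tau}\big(\lambda_0^{-2}|f|+\lambda_0^{-1}|h|\big)(t,y)\big\|_{L^2(\Omega)}\lA\ee .
\]
The terms containing $\Psi$, $\cR$, $\Sigma$, $E$ or $G_\iota$ are bounded as before. The martingale $S_{\lambda_0}\cM(y)$ has quadratic variation at most $C\lambda_0^{d+2}/N\le C\lambda_0^2\delta^2$ per unit time. The commutators of $S_{\lambda_0}$ with $A_\iota$, $A_\iota'$ and $A_\iota^2$ act only on $\tilde P_{\lambda_0}w$, up to errors smaller than every power of $N^{-1}$, so Lemma \ref{lem:HF} bounds them. Finally, the nonlocal operators are replaced by the local ones using \eqref{eq:cons} and
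\[
\|\eta_\eps*S_{\lambda_0}w-S_{\lambda_0}w\|_\infty\le C\eps^2\lambda_0^2\gamma\le C\ee .
\]
This proves the claim.

Let $\phi(v)=(v^2+\ee^2)^{1/2}$. Then $|\phi'|\le1$, $0\le\phi''\le\ee^{-1}$ and $v^2\phi''\le\ee$. Apply It\^o's formula to $\int\phi(v)$. The terms $\pm\frac12\int\phi''(v)(c_\iota\cdot\nabla v)^2$ cancel. For some deterministic $K\lA1$, the drift is therefore at most
\[
\|f\|_{L^1}+\int\phi''(v)\Big(-\nu|\nabla v|^2+K|\nabla v|(|v|+|h|)+K(|v|+|h|)^2\Big)\lA\|f\|_{L^1}+\ee+\ee^{-1}\|h\|_{L^2}^2 .
\]
The integral of the right-hand side over $[0,\tau)$ has expectation $\lA\lambda_0^2\ee$. By \eqref{eq:init}, $\E[\one_{\tau>0}\int\phi(v_0)]\lA\ee$. Optional stopping gives
\[
\PP\Big[\sup_{t<\tau}\|v_t\|_{L^1}>\lambda_0^3\ee\Big]\lA\lambda_0^{-1}.
\]
Bernstein's inequality $\|v\|_\infty\le C\lambda_0^d\|v\|_{L^1}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
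Let $\lambda_0\le\lambda\le2N^{d+2}$. The field $P_\lambda w_{t\wedge\tau}(x)$ is Lipschitz in $x$ with constant $N^C$, and its drift and diffusion coefficients are bounded by $N^C$. By Kolmogorov's criterion, with probability tending to one, all these fields oscillate by at most $1/N$ on each cell of a space-time grid with polynomially many points. Apply Lemma \ref{lem:HF}, with $p$ large, and a union bound over the grid and over $\lambda$. Comparing each $t<\tau$ with the preceding grid time, we obtain with probability tending to one
\[
\sup_{t<\tau}\|P_\lambda w_t\|_\infty\le\lambda_0\,\ee\,\mm_\lambda\qquad\text{for all }\lambda_0\le\lambda\le2N^{d+2}.
\]
Together with Lemma \ref{lem:LF} and \eqref{eq:UV}, this gives, with probability tending to one,
\[
\sup_{t<\tau}\|w_t\|_*\le C\big(\lambda_0^{d+3}+\lambda_0\log N\big)\ee\le\gamma/2 .
\]
By \eqref{eq:init} and the same union bound, also $\|w_0\|_*\le\gamma/2$ with probability tending to one. Since $t\mapsto\|w_t\|_*$ is continuous, on these events $\tau=\tau_0$. Moreover $\PP[\tau_0=T]\to1$. Hence, with probability tending to one,
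\[
\sup_{t\le T}\|\rho_t-u_t\|_\infty\le\sup_{t\le T}\big(\|\eta_\eps*w_t\|_\infty+\|\eta_\eps*u_t-u_t\|_\infty\big)\le C\gamma+C\varpi\eps^2\le CN^\theta\ee .
\]
As $\theta>0$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\section{Inviscid setting: Convergence to the entropy solution}\label{sec:7}

For $\nu=0$ the nonlocal SPDE need not converge to the entropy solution, by \cite[Counterexample 7.3]{GG}. We now show that a viscosity which vanishes with $N$ is enough to select it. We use the pathwise kinetic formulation of \cite{LPS13,LPS14,GS}, written for the flows of Section \ref{sec:3}.

\begin{defi}\label{def:ent}
Fix a realization of the flows, and let $0\le u_0\le M$. A measurable function $u\colon[0,T]\times\T^d\to[0,M]$ is a pathwise entropy solution of \eqref{eq:L} with $\nu=0$ if the following holds for $f_t(x,v)=\one_{v<u_t(x)}$. There is a finite measure $m\ge0$ on $[0,T]\times\T^d\times[0,M]$ such that, for almost every $t$ and all $\psi\in C_c^\infty(\T^d\times\R)$,
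\begin{equation}\label{eq:ent}
\int f_t\,\psi_{0,t}\,\dd x\,\dd v=\int\one_{v<u_0}\,\psi\,\dd x\,\dd v-\int_{r\le t}\partial_v\psi_{0,r}\,\dd m .
\end{equation}
\end{defi}

\begin{theorem}\label{thm:inviscid}
Let Assumption \ref{ass} hold with $\nu_N\to0$, and let $u_0^N\to u_0$ in $L^1(\T^d)$. Then almost surely there is a unique pathwise entropy solution $u$ with initial datum $u_0$, and for every $p\in[1,\infty)$
\[
\lim_{N\to\infty}\|\rho^N-u\|_{L^p((0,T)\times\T^d)}=0\qquad\text{in probability}.
\]
\end{theorem}

Every bounded probability density $u_0$ is admissible: let $u_0^N$ be its mollification at scale $1/\log N$. An admissible viscosity is $\nu_N=(\log\log N)^{-1/(d+2)}$.

Call $f$ a \emph{generalized solution} if it satisfies \eqref{eq:ent} for some such $m$, takes values in $[0,1]$, is non-increasing in $v$, and equals $1$ for $v<0$ and $0$ for $v>M$. The next lemma is a version of the uniqueness theorems in \cite{LPS14,GS}. We include the proof, which is short for divergence-free coefficients.

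\begin{lemma}\label{lem:uniq}
Any two generalized solutions $f^1,f^2$ with the same initial datum satisfy $f^1(1-f^2)=0$ almost everywhere.
\end{lemma}

\begin{proof}
By \eqref{eq:ent}, $f^i$ has a weakly-$*$ right-continuous version with left limits, where we set $f^i_{0-}=\one_{v<u_0}$. Both $f^i_t$ and $f^i_{t-}$ take values in $[0,1]$ and are non-increasing in $v$. By the flow property, \eqref{eq:ent} extends to test functions $\psi_{s,t}$ started at any time $s$.

Let $\varrho_h$ denote standard mollifiers of width $h$ on $\T^d$ and on $\R$. For $r$ in a short interval $[s,t]$, set
\[
k_r:=\varrho_h\big(Y_{s,r}(x,v)-Y_{s,r}(x',v')\big)\varrho_h(v-v'),\qquad I_h(r):=\int f^1_r(x,v)\big(1-f^2_r(x',v')\big)k_r .
\]
The product rule for functions of bounded variation gives
\[
I_h(t)-I_h(s)=-\int_{(s,t]}\!\int\partial_vk_r\,(1-f_r^2)\,\dd x'\dd v'\,\dd m^1+\int_{(s,t]}\!\int\partial_{v'}k_r\,f^1_{r-}\,\dd x\,\dd v\,\dd m^2 .
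\]
By monotonicity, $\int\partial_{v'}k_r\,(1-f^2_r)\,\dd v'\le0$ and $\int\partial_vk_r\,f^1_{r-}\,\dd v\ge0$. So the right-hand side can only increase if both derivatives of $k_r$ are replaced by
\[
(\partial_v+\partial_{v'})k_r=\nabla\varrho_h\big(Y_{s,r}(x,v)-Y_{s,r}(x',v')\big)\cdot\big(\partial_vY_{s,r}(x,v)-\partial_vY_{s,r}(x',v')\big)\,\varrho_h(v-v').
\]
Let $\omega(s,t):=\sup_{s\le r\le t}\|Y_{s,r}-\id\|_{C^2(\T^d\times[-1,M+1])}$, and assume $\omega(s,t)\le\frac12$. Then $|x-x'|+|v-v'|\le Ch$ on the support of $k_r$. Hence the integral of $|(\partial_v+\partial_{v'})k_r|$ over either pair of variables is at most $C\omega(s,t)$.

The flows preserve volume, so $I_h(r)\to I(r):=\int f_r^1(1-f_r^2)\,\dd x\,\dd v$ as $h\to0$. We obtain
\[
I(t)-I(s)\le C\omega(s,t)\,(m^1+m^2)\big((s,t]\times\T^d\times\R\big).
\]
The same bound holds from $0-$, with the interval $[0,t]$. Sum over a partition and let its mesh tend to zero. This gives $I(t)\le I(0-)=0$.
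\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inviscid}]
Fix a realization for which Lemma \ref{lem:kin} holds for every $u^N$. Set
\[
f^N:=\one_{v<u^N},\qquad m^N:=\nu_N|\nabla u^N|^2\,\delta_{u^N}(\dd v)\,\dd x\,\dd t .
\]
The mass of $m^N$ is at most $M^2/2$. Integrating by parts in \eqref{eq:kin}, we find that $(f^N,m^N)$ satisfies \eqref{eq:ent} with initial datum $u_0^N$ and with the additional term $\nu_N\int_0^t\!\int f_r^N\Delta_x\psi_{0,r}$. This term tends to zero. Hence every weak-$*$ limit point $f$ of $(f^N)$ is a generalized solution.

Lemma \ref{lem:uniq} with $f^1=f^2=f$ shows that $f=\one_{v<u}$ for some $u$, which is then a pathwise entropy solution. The same lemma shows that $u$ is unique. So the whole sequence $f^N$ converges weakly-$*$ to the indicator function $f$, and therefore in $L^1$. Thus $u^N\to u$ in $L^p((0,T)\times\T^d)$ almost surely. By Theorem \ref{thm:main}, $\rho^N-u^N\to0$ uniformly, in probability, and the claim follows.
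\end{proof}

\end{document}
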